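\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[]{Extending Families of Disjoint Frequently Hypercyclic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin and Sanders proved that every disjoint hypercyclic family of Banach space operators can be enlarged. Bayart, Grivaux, Matheron and Menet left open whether this is true for disjoint frequent hypercyclicity. We give two positive answers. First, suppose that $T_1,\dots,T_N$ are disjoint frequently hypercyclic and that $T_1-\lambda$ is not surjective for any unimodular $\lambda$. If the dual space has finite cotype, then the family can be enlarged by an arbitrarily small compact perturbation of $T_1$, keeping the same vector. A slightly stronger spectral condition suffices on every Banach space. Second, every invertible isometry with perfect spectrum, on any separable complex Banach space, is a norm limit of chaotic, hereditarily frequently hypercyclic operators. Hence every space carrying an invertible isometry with uncountable spectrum supports such operators, and on these spaces all families can be enlarged. The question for arbitrary families on arbitrary spaces remains open.
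\end{abstract}

\maketitle

\section{Introduction}

Disjointness in linear dynamics goes back to Bernal \cite{Be} and to B\`es and Peris \cite{BeP}. It expresses that the orbits of one vector under several operators behave independently. Throughout, $X$ is a separable, infinite dimensional, complex Banach space, $\B(X)$ is its algebra of bounded operators, and $\T$ is the unit circle. An operator is \textit{hypercyclic} if it has a dense orbit, and \textit{chaotic} if in addition its periodic points are dense. Following Bayart and Grivaux \cite{BaG}, a vector $x$ is \textit{frequently hypercyclic} for $T$ if $\{n\in\N:T^nx\in V\}$ has positive lower density for every non-empty open set $V$.

\begin{definition}
The operators $T_1,\dots,T_N\in\B(X)$, with $N\ge1$, are \textit{d-frequently hypercyclic} if there is $f\in X$ such that $(f,\dots,f)$ is frequently hypercyclic for $T_1\oplus\dots\oplus T_N$. We then call $f$ a \textit{d-frequently hypercyclic vector} of the family.
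\end{definition}

If only density of the orbit of $(f,\dots,f)$ is required, the operators are called \textit{d-hypercyclic}. Salas \cite{Sa} asked whether a d-hypercyclic family can always be enlarged by one operator, and Martin and Sanders \cite{MaSa} proved that it can. Their new operator is a conjugate of a mixing operator, and these exist on every space $X$. The frequent setting is different, because some spaces support no frequently hypercyclic operator at all \cite{Sh}. The best possible analogue was formulated, and left open, by Bayart, Grivaux, Matheron and Menet \cite{BGMM}.

\begin{question}\label{Q1}
If $T_1,\dots,T_N\in\B(X)$ are d-frequently hypercyclic, is there $T_{N+1}\in\B(X)$ such that $T_1,\dots,T_{N+1}$ are d-frequently hypercyclic?
\end{question}

Two partial answers are known to us. Martin and Puig \cite{MaPu} construct partners for a single operator $T$ when $T\oplus T$ is frequently hypercyclic. In \cite{BGMM}, the answer is shown to be positive whenever $X$ supports an operator of the following kind.

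\begin{definition}[\cite{BGMM}]
An operator $S$ is \textit{hereditarily frequently hypercyclic} if, for all non-empty open sets $V_p\subseteq X$ and all sets $A_p\subseteq\N$ of positive lower density ($p\in\N$), there is $x\in X$ such that each set $\{n\in A_p:S^nx\in V_p\}$ has positive lower density.
\end{definition}

In Section \ref{Sec1}, we extend families without either of these assumptions. Our hypothesis is a spectral condition on $T_1$, and the new operator is a small compact perturbation of $T_1$. It is obtained as a limit of conjugates of $T_1$, in the spirit of the approximation by conjugation method of Anosov and Katok \cite{AK}.

In the second half of the paper, we look for conditions on the space instead. This leads to a problem of De la Rosa, Frerick, Grivaux and Peris \cite[Question 1.1]{DFGP}.

\begin{question}\label{Q2}
Which complex separable Banach spaces support a frequently hypercyclic operator, or a chaotic one?
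\end{question}

It is proved in \cite{DFGP} that an unconditional Schauder decomposition suffices. Hereditarily indecomposable spaces support neither kind of operator \cite{BMP,Sh}. In Section \ref{Sec2}, we replace the decomposition by a single invertible isometry with uncountable spectrum, and we strengthen the conclusion to hereditary frequent hypercyclicity. The main step is an approximation theorem of Weyl--von Neumann type for isometries of arbitrary Banach spaces. It requires no eigenvectors, no projections and no geometric assumption. For the approximation of Hilbert space operators by hypercyclic ones, see Herrero \cite{He}.

We do not settle either question completely. Remark \ref{Left} describes what is left of Question \ref{Q1}.

\section{Extending d-Frequently Hypercyclic Families}\label{Sec1}

We write $\varphi\otimes y$ for the operator $x\mapsto\varphi(x)y$, and
\[
\Sigma(T)=\{\mu\in\C: T-\mu\text{ is not surjective}\}.
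\]
The dual $X^*$ has \textit{finite cotype} if there are $q,C<\infty$ such that
\begin{equation}\label{cotype}
\Bigl(\sum_i\|\varphi_i\|^q\Bigr)^{1/q}\le C\,\mathbb{E}\Bigl\|\sum_i\pm\varphi_i\Bigr\|
\end{equation}
for all finite families in $X^*$. This holds when $X$ has non-trivial type, in particular when $X$ is superreflexive. It also holds for all $\mathcal{L}_\infty$-spaces, among them $c_0$ and the spaces with few operators in \cite{Mo}.

\begin{theorem}\label{Extending}
Let $f$ be a d-frequently hypercyclic vector for $T_1,\dots,T_N\in\B(X)$, where $N\ge1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\T\subseteq\Sigma(T_1)$ and $X^*$ has finite cotype;
\item[(ii)] $\T$ is contained in the closure of $\Sigma(T_1)\setminus\T$.
\end{enumerate}
Then there are compact operators $K$ of arbitrarily small norm such that $f$ is a d-frequently hypercyclic vector for $T_1,\dots,T_N,T_1+K$.
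\end{theorem}

We will repeatedly conjugate $T_1$ by operators $I+A$, where $A$ has finite rank and large norm but almost commutes with $T_1$. The large norm creates new visits. The difficulty is that $A$ must be small at most of the times of the old visits, uniformly over all time scales. We build $A$ from approximate eigenvectors of $T_1^*$. The next lemma normalizes them by combining two classical devices, due to Brunel and Sucheston \cite{BrS} and to Lozanovskii \cite{Lo}.

\begin{lemma}\label{Functionals}
Let $T\in\B(X)$ be hypercyclic, and let $\Omega\subseteq\Sigma(T)$ have $r$ elements. There are $\psi_{\mu,s}\in X^*$ and $w_s\in X$, for $\mu\in\Omega$ and $s\in\N$, such that:
\begin{enumerate}
\item[(a)] $\sum_{\mu}|\psi_{\mu,s}(x)|\le\|x\|$ for all $x\in X$;
\item[(b)] $\|w_s\|\le9$ and $\psi_{\mu,s}(w_s)=1/r$ for all $\mu$;
\item[(c)] $\psi_{\mu,s}\to0$ weak$^*$ and $\|(T^*-\mu)\psi_{\mu,s}\|\to0$ as $s\to\infty$.
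\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega=\{\mu_1,\dots,\mu_r\}$. Since $T-\mu_i$ is not surjective, there are unit functionals $\varphi_{i,k}$ with $\|(T^*-\mu_i)\varphi_{i,k}\|\to0$ as $k\to\infty$. The adjoint of a hypercyclic operator has no eigenvalues, so these sequences are weak$^*$ null. Passing to subsequences, we may assume that $\|\varphi_{i,k}-\varphi_{i,k'}\|\ge1/2$ for $k\ne k'$.

Fix $s$ and let $\eta=1/(12r)$. Each tuple $\mathbf{k}=(k_1<k_1'<\dots<k_r<k_r')$ defines a seminorm
\[
|c|_{\mathbf k}=\Bigl\|\sum_ic_i(\varphi_{i,k_i}-\varphi_{i,k_i'})\Bigr\|
\]
on $\C^r$, dominated by $2\|c\|_1$. By compactness and Ramsey's theorem, there is an infinite set $H$ of integers larger than $s$ such that any two of these seminorms with indices in $H$ differ by at most $\eta\|c\|_1$. Fix $\mathbf k$ in $H$ with at least $12r+1$ elements of $H$ between $k_i$ and $k_i'$ for each $i$. Put $\varphi_i=\varphi_{i,k_i}-\varphi_{i,k_i'}$.

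Let $J\subseteq\{1,\dots,r\}$. For $i\notin J$, replace $(k_i,k_i')$ in turn by $12r$ successive pairs of consecutive elements of $H$ lying between them, and take the average. These terms telescope, so
\[
\Bigl\|\sum_{i\in J}c_i\varphi_i\Bigr\|\le|c|_{\mathbf k}+3\eta\|c\|_1 .
\]
Summing over the singletons $J$ gives $\|c\|_1\le4r|c|_{\mathbf k}$. Hence the right-hand side is at most $2|c|_{\mathbf k}$. By convexity,
\[
\nu(c):=\sup_{\|x\|\le1}\sum_i|c_i\varphi_i(x)|\le8\Bigl\|\sum_ic_i\varphi_i\Bigr\| .
\]

Let $b\in[0,\infty)^r$ maximize $b_1\cdots b_r$ subject to $\nu(b)\le1$. Then $0<b_i\le2$. If $\nu(c)\le1$, then $((1-t)b_i+t|c_i|)_i$ is a competitor for $0\le t\le1$. Differentiating at $t=0$ gives $\sum_i|c_i|/b_i\le r$. Thus
\[
\Bigl|\sum_i\frac{c_i}{rb_i}\Bigr|\le8\Bigl\|\sum_ic_i\varphi_i\Bigr\|\qquad\text{for all }c\in\C^r.
\]
Helly's theorem now provides $w_s$ with $\|w_s\|\le9$ and $\varphi_i(w_s)=1/(rb_i)$. Set $\psi_{\mu_i,s}=b_i\varphi_i$.
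\end{proof}

The second lemma is the inductive step in the proof of Theorem \ref{Extending}.

\begin{lemma}\label{Conjugation}
Let $T\in\B(X)$ be a hypercyclic operator satisfying {\rm(i)} or {\rm(ii)} of Theorem \ref{Extending}. Let $f,x,v\in X$ and $\eps,R>0$. There are a finite rank operator $A$ and a vector $w$ such that:
\begin{enumerate}
\item[(a)] $I+A$ is invertible and $\|(I+A)T(I+A)^{-1}-T\|<\eps$;
\item[(b)] $\|w\|$, $\|Aw-v\|$, $\|Af\|$ and $\|Ax\|$ are all less than $\eps$;
\item[(c)] for every $t\in\N$, at most $\eps t$ integers $j\in[1,t]$ satisfy both $\|T^jf\|\le R$ and $\|AT^jf\|>\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\eps/10$. Choose a hypercyclic vector $v'$ with $\|v'-v\|<\eps/2$, and $n\ge1$ such that $u=T^nv'-v'$ has norm less than $\eps\delta/4$. For each $n$-th root of unity $\lambda$, let $y_\lambda=\frac1n\sum_{i=0}^{n-1}\lambda^{-i}T^iv'$. Then
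\begin{equation}\label{Fourier}
\sum_\lambda y_\lambda=v'\qquad\text{and}\qquad(T-\lambda)y_\lambda=\frac{\lambda}{n}\,u .
\end{equation}
Let $Y=\max_\lambda\|y_\lambda\|$ and $\Gamma=nY/\delta$. In case (i), take $q,C$ from \eqref{cotype}. Choose $\tau>0$, and then $m\in\N$, with
\[
n\Gamma R\sqrt{2\tau}<\eps^2/4\qquad\text{and}\qquad(C/\tau)^qY/m<\eps/2 .
\]
In case (ii), put $\tau=m=1$.

For each $\lambda$, choose $m$ points of $\Sigma(T)$ within distance $\eps/(4\Gamma)$ of $\lambda$, all $nm$ points being distinct. Take them on $\T$ in case (i), and off $\T$ in case (ii). Let $\Omega$ be the set of these points, and let $\lambda(\mu)$ be the root of unity to which $\mu$ belongs. Apply Lemma \ref{Functionals}, and set
\[
\Omega_s=\{\mu\in\Omega:\|\psi_{\mu,s}\|\le\tau\},\qquad
A_s=\frac n\delta\sum_{\mu\in\Omega_s}\psi_{\mu,s}\otimes y_{\lambda(\mu)} .
\]
We show that $A=A_s$ and $w=\delta w_s$ work for large $s$. Observe that $\|A_s\|\le\Gamma$, that $A_s\to0$ strongly, and that the ranges of the $A_s$ lie in one finite dimensional space.

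In case (ii), $\Omega_s=\Omega$. In case (i), all sums $\sum_\mu\pm\psi_{\mu,s}$ have norm at most $1$, so $\Omega\setminus\Omega_s$ has at most $(C/\tau)^q$ elements. In both cases,
\[
A_s(\delta w_s)=v'-\frac1m\sum_{\mu\notin\Omega_s}y_{\lambda(\mu)}
\]
is within $\eps/2$ of $v'$. This proves (b).

By \eqref{Fourier}, the commutator $C_s=TA_s-A_sT$ equals
\[
\frac1\delta\sum_{\mu\in\Omega_s}\lambda(\mu)\psi_{\mu,s}\otimes u
+\frac n\delta\sum_{\mu\in\Omega_s}\bigl[(\lambda(\mu)-\mu)\psi_{\mu,s}-(T^*-\mu)\psi_{\mu,s}\bigr]\otimes y_{\lambda(\mu)} .
\]
Hence $\|C_s\|\le\eps/2+o(1)$. Since $A_s$ and $C_s$ tend to $0$ strongly, $\|A_s^2\|\to0$ and $\|C_sA_s\|\to0$. Therefore $(I+A_s)^{-1}=(I-A_s)(I-A_s^2)^{-1}$ exists and stays bounded for large $s$. Now (a) follows from
\[
(I+A_s)T(I+A_s)^{-1}-T=-C_s+C_sA_s(I+A_s)^{-1}.
\]

For (c), let $B=\{j\in\N:\|T^jf\|\le R\}$, and call $j\in B$ \textit{bad} if $\|A_sT^jf\|>\eps$. It suffices to find $D$ such that, for large $s$, any $D$ consecutive integers contain at most $\eps D/2$ bad ones. Indeed, this gives (c) for $t\ge D$, and for large $s$ no $j\le D$ is bad. For fixed $D$, Lemma \ref{Functionals}(c) gives
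\begin{equation}\label{signal}
\psi_{\mu,s}(T^{j+i}f)=\mu^i\psi_{\mu,s}(T^jf)+o(1)\qquad(s\to\infty),
\end{equation}
uniformly in $j\in B$ and $0\le i\le D$.

\textit{Case} (i). The points of $\Omega$ are distinct and unimodular. So there is $D$ such that
\[
\frac1D\sum_{i=0}^{D-1}\Bigl|\sum_\mu a_\mu\mu^i\Bigr|^2\le2\sum_\mu|a_\mu|^2\qquad\text{for all }(a_\mu)\in\C^\Omega .
\]
Given $D$ consecutive integers, let $j$ be the first one in $B$, if there is any. Put $a_\mu=\psi_{\mu,s}(T^jf)$ for $\mu\in\Omega_s$. Then $\sum|a_\mu|\le R$ and $|a_\mu|\le\tau R$, so $\sum|a_\mu|^2\le\tau R^2$. Grouping the points $\mu$ according to $\lambda(\mu)$ and using \eqref{signal}, we get
\[
\frac1D\sum_{i=0}^{D-1}\|A_sT^{j+i}f\|\le n\Gamma R\sqrt{2\tau}+o(1)<\eps^2/2
\]
for large $s$. Markov's inequality gives the required count.

\textit{Case} (ii). Let $\kappa=\max_{\mu\in\Omega}\min\{|\mu|,|\mu|^{-1}\}<1$. Choose $d\in\N$ with $n\Gamma R\kappa^d<\eps/2$, and an integer $D\ge4d/\eps$. Suppose that $j\in B$ and that $B$ meets both $[j+d,j+D]$ and $[j-D,j-d]$. Apply \eqref{signal} to the later time if $|\mu|>1$, and to the earlier time if $|\mu|<1$. This gives $|\psi_{\mu,s}(T^jf)|\le R\kappa^d+o(1)$ for all $\mu$, so $j$ is not bad for large $s$.

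Among $D$ consecutive integers, any two $j\in B$ for which $B$ misses $[j+d,j+D]$ differ by less than $d$. So there are at most $d$ of them, and the same holds for $[j-D,j-d]$. Hence at most $2d\le\eps D/2$ of the integers are bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Extending}]
Write $T=T_1$, $\mathbf T=T_1\oplus\dots\oplus T_N$ and $\mathbf f=(f,\dots,f)$, and fix $\eps>0$. Choose non-empty open sets $\mathbf U_k\subseteq X^N$ and open balls $B(v_k,2r_k)$ in $X$ such that every non-empty open subset of $X^N\times X$ contains some $\mathbf U_k\times B(v_k,2r_k)$.

Starting from $L_0=I$, we construct invertible operators $L_k=L_{k-1}(I+A_k)$ with $A_k$ of finite rank, sets $B_k\subseteq\N$ of lower density $d_k>0$, and sets $E_k\subseteq\N$. With $S_k=L_kTL_k^{-1}$, we require:
\begin{enumerate}
\item[(1)] $\|S_k-S_{k-1}\|<2^{-k}\eps$ and $\|L_kf-L_{k-1}f\|<2^{-k}\eps$;
\item[(2)] $\{T^jf:j\in B_k\}$ is bounded, and every $j\in B_k$ satisfies $\mathbf T^j\mathbf f\in\mathbf U_k$ and $\|L_kT^jf-v_k\|<r_k$;
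\item[(3)] if $l<k$, then $|E_k\cap[1,t]|\le2^{-k}d_lt$ for all $t$, and
\[
\|(L_k-L_{k-1})T^jf\|\le2^{-k}r_l\qquad\text{for all }j\in B_l\setminus E_k .
\]
\end{enumerate}

At step $k$, let $R$ bound $\|T^jf\|$ on $B_1\cup\dots\cup B_{k-1}$, and pick $(x_1,\dots,x_N)\in\mathbf U_k$. Apply Lemma \ref{Conjugation} with $x=x_1$, $v=L_{k-1}^{-1}v_k-x_1$ and a small tolerance, obtaining $A_k$ and $w$. Let $E_k$ be the exceptional set in part (c) of that lemma. If the tolerance is small enough, then (1) and (3) hold, and
\[
(x_1+w,x_2,\dots,x_N)\in\mathbf U_k,\qquad\|L_k(x_1+w)-v_k\|<r_k .
\]
These two conditions persist on a bounded open neighborhood $\mathbf W$ of $(x_1+w,x_2,\dots,x_N)$. The set $B_k=\{j:\mathbf T^j\mathbf f\in\mathbf W\}$ has positive lower density and satisfies (2).

By (1), $S_k\to S$ and $L_kf\to y$, where $S-T$ is compact, $\|S-T\|\le\eps$ and $\|y-f\|\le\eps$. For each $j$, we have $S^jy=\lim_kL_kT^jf$. The set $B_l\setminus\bigcup_{k>l}E_k$ has lower density at least $d_l/2$. By (2) and (3), its elements $j$ satisfy $(\mathbf T^j\mathbf f,S^jy)\in\mathbf U_l\times B(v_l,2r_l)$. Hence $(\mathbf f,y)$ is frequently hypercyclic for $\mathbf T\oplus S$.

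Finally, let $J=I+\varphi\otimes(y-f)$, where $\varphi(f)=1$ and $\|\varphi\|=1/\|f\|$. For small $\eps$, the operator $J$ is invertible, and $Jf=y$. So $f$ is d-frequently hypercyclic for $T_1,\dots,T_N,J^{-1}SJ$. The operator $K=J^{-1}SJ-T$ is compact, and its norm tends to $0$ with $\eps$.
\end{proof}

Every point of $\sigma(T)$ that is not an eigenvalue lies in $\Sigma(T)$. Theorem \ref{Extending} therefore applies to operators for which the usual eigenvector methods are unavailable. For $N=1$, it shows that $T\oplus T$ becomes frequently hypercyclic after a small perturbation of one summand; compare \cite[Question 4.9]{BaG}.

\begin{corollary}
Let $T\in\B(X)$ be frequently hypercyclic. Suppose either that $X^*$ has finite cotype and $\T\subseteq\sigma(T)$ contains no eigenvalue of $T$, or that $\sigma(T)$ contains an open annulus which has $\T$ in its closure and contains no eigenvalue of $T$. Then $T$ and $T+K$ are d-frequently hypercyclic for some compact operators $K$ of arbitrarily small norm.
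\end{corollary}

The first case includes every frequently hypercyclic unilateral weighted shift on $c_0$ that is not chaotic. Such shifts exist; see \cite{BaR}.

\section{Hereditarily Frequently Hypercyclic Operators and Isometries}\label{Sec2}

An invertible operator $U$ is \textit{doubly power bounded} if $\sup_{n\in\mathbb Z}\|U^n\|<\infty$. Equivalently, $U$ is an invertible isometry in some equivalent norm. The aim of this section is the following theorem.

\begin{theorem}\label{Isometry}
Let $U\in\B(X)$ be doubly power bounded.
\begin{enumerate}
\item[(i)] If $\sigma(U)$ has no isolated points, then $U$ is a norm limit of operators that are chaotic and hereditarily frequently hypercyclic.
\item[(ii)] If $\sigma(U)$ is uncountable, then $X$ supports an operator that is chaotic and hereditarily frequently hypercyclic.
\end{enumerate}
\end{theorem}

The criteria in \cite{BGMM} for hereditary frequent hypercyclicity rest on the Frequent Hypercyclicity Criterion or on eigenvector fields that span with respect to Lebesgue measure. We need a criterion that uses only countably many eigenvalues.

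\begin{definition}
Let $Sy=\lambda y$, where $\lambda$ is a root of unity. We call $y$ \textit{tunable} if there are vectors $y_0=y,y_1,y_2,\dots$ and a constant $C$ such that
\[
Sy_j=\lambda(y_j+y_{j-1})\quad\text{and}\quad\|y_j\|\le C^{j}j!\qquad\text{for all }j\ge1 .
\]
\end{definition}

\begin{proposition}\label{Criterion}
If the tunable eigenvectors of $S\in\B(X)$ span a dense subspace, then $S$ is chaotic and hereditarily frequently hypercyclic.
\end{proposition}

The point is that the orbit of a tunable eigenvector can be switched on and off. This is done with entire functions of order $1/2$. Entire functions of small growth were used by Shkarin \cite{Sh} in the opposite direction, to rule out frequent hypercyclicity.

\begin{lemma}\label{Switch}
Let $v$ be a finite sum of tunable eigenvectors of $S$, let $h\in C_c^\infty(0,\infty)$, and let $\eta>0$. There is $C\ge1$ such that, for each $L\ge C$, some $z\in X$ satisfies
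\[
S^nz=h(n/L)S^nv+a_n+b_n\qquad(n\ge0),
\]
where $a_0=0$, $\|a_n\|\le\eta\min\{n/L,L/n\}$, $\|b_n\|\le C/L$ and $b_n\to0$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $v=y$ is tunable and has norm one. The function $u\mapsto h(u^2)$ is an even Schwartz function vanishing at $0$. It is therefore a limit, in the Schwartz topology, of functions $G(u)=\int g(\xi)\cos(\xi u)\,d\xi$ with $g\in C_c^\infty(\mathbb R)$ and $\int g=0$. Choose $G$ so that $F(t)=G(\sqrt t)$ satisfies $|F(t)-h(t)|\le\eta\min\{t,1/t\}$ for $t>0$. Let $\supp g\subseteq[-R,R]$.

Comparing power series, we find that for $j\ge1$
\[
\frac{d^j}{dt^j}\cos\sqrt t=(-1)^j\frac{j!}{(2j)!}\cdot
\frac{\int_0^1(1-s^2)^{j-1}\cos(s\sqrt t)\,ds}{\int_0^1(1-s^2)^{j-1}\,ds}.
\]
Hence $|F^{(j)}(t)|\le\|g\|_1R^{2j}/j!$ for all $t\ge0$. Let $P(t)=F(t/L)$, and let $\Delta$ denote the forward difference. Then
\[
|\Delta^jP(n)|\le\|g\|_1(R^2/L)^j/j!\qquad(n\ge0).
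\]
For large $L$, the series $z=\sum_{j\ge0}\Delta^jP(0)y_j$ therefore converges. The relations between the $y_j$ give
\[
S^nz=\lambda^n\sum_{j\ge0}\Delta^jP(n)y_j .
\]
Let $a_n=(F-h)(n/L)\lambda^ny$, and let $b_n$ be the sum of the terms with $j\ge1$. Then $\|b_n\|=O(1/L)$ uniformly in $n$. Since $P(t)\to0$ as $t\to\infty$, dominated convergence gives $b_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Criterion}]
The periodic points are dense, so only hereditary frequent hypercyclicity needs proof. Let $V_p$ and $A_p$ be given. Choose $v_p\in V_p$ in the span of the tunable eigenvectors, with period $q_p$. Choose $d_p\in(0,1]$ with $|A_p\cap[1,t)|\ge d_pt$ for large $t$. Choose negative powers $\gamma_p$ of $2$ such that
\[
\sum_{l>p}\gamma_l\le\gamma_pd_p/4\qquad\text{for all }p .
\]

For $m\ge2$, divide $[1,2)$ into $1/\gamma_m$ equal half-open \textit{cells}. For each cell $c$, fix a smooth function $h_c$, supported in the interior of $c$ and equal to $1$ on a subinterval of relative length $1-1/m$. Apply Lemma \ref{Switch}, with $\eta=\gamma_m/m$, to the finitely many pairs $(S^\rho v_p,h_c)$ with $p\le m$ and $0\le\rho<q_p$. Let $C_m$ be a constant valid for all of them. Choose $i_2<i_3<\cdots$ with $2^{i_m}\ge2^mC_m/\gamma_m$.

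Let $i_m\le i<i_{m+1}$. The sets $2^ic$ partition $I_i=[2^i,2^{i+1})$. For each $p\le m$, select $\gamma_p/\gamma_m$ of them that together contain at least $\gamma_p|A_p\cap I_i|$ elements of $A_p$. Label each selected set with the largest $p$ that selected it. Consider those $n\in A_p$ that lie in a set $2^ic$ labelled $p$ and satisfy $h_c(n/2^i)=1$. Their number is at least
\[
\gamma_p|A_p\cap I_i|-\gamma_pd_p2^i/4-o(2^i).
\]
A fraction at least $1/q_p$ of them lies in one residue class $-\rho(p,i)$ modulo $q_p$. Call this subset $B_{p,i}$. Summing over $i$ shows that $B_p=\bigcup_iB_{p,i}$ has positive lower density.

For each set $2^ic$ labelled $p$, take the vector $z$ of Lemma \ref{Switch} for $S^{\rho(p,i)}v_p$, $h_c$ and $L=2^i$. Let $x$ be the sum of all these vectors. The bounds $C_m2^{-i}$ for their $b$-terms have total sum at most $\sum_m2^{1-m}$. Since $z=b_0$, the series for $x$ converges absolutely. By dominated convergence, the sum of the $b$-terms at time $n$ tends to $0$.

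The sum of the $a$-terms at time $n$ has norm at most
\[
\sum_{m}\frac1m\sum_{i_m\le i<i_{m+1}}\min\{n/2^i,2^i/n\},
\]
which also tends to $0$. The functions $h_c(\cdot/2^i)$ have disjoint supports. Consequently $S^nx\to v_p$ as $n\to\infty$ in $B_p$, and $S^nx\in V_p$ for all large $n\in B_p\subseteq A_p$.
\end{proof}

To produce tunable eigenvectors in an arbitrary space, we use the following standard lemma.

\begin{lemma}\label{Projection}
For each finite dimensional $F\subseteq X$, there is a closed subspace $X_F$ of finite codimension with this property: every $d$-dimensional $Z\subseteq X_F$ is the range of a projection $P\in\B(X)$ with $P|_F=0$ and $\|P\|\le3\sqrt d$.
\end{lemma}

\begin{proof}
Take finitely many unit functionals that norm $F$ up to a factor $2$, and let $X_F$ be their common kernel. The projection $F\oplus Z\to Z$ has norm at most $3$. The identity of $Z$ has $2$-summing norm $\sqrt d$, and $2$-summing operators extend to superspaces with the same $2$-summing norm \cite[Chapter 4]{DJT}.
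\end{proof}

Let us say that $S_0\in\B(X)$ is \textit{rich} if there is a set $\Lambda$ of roots of unity, without isolated points, such that the spaces $\ker(S_0-\lambda)$, $\lambda\in\Lambda$, are infinite dimensional and span a dense subspace. As in \cite{DFGP}, we add small backward shifts to such an operator. The weights must now be about $1/j$. They are not summable, and this is where Lemma \ref{Projection} is needed.

\begin{proposition}\label{Rich}
If $S_0$ is rich, there are compact operators $K$ of arbitrarily small norm such that the tunable eigenvectors of $S_0+K$ span a dense subspace.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the linear span of the spaces $\ker(S_0-\lambda)$, $\lambda\in\Lambda$. Call $(S,F)$ \textit{admissible} if $F\subseteq\mathcal D$ is a finite dimensional $S$-invariant subspace containing the range of $S-S_0$, and the eigenvalues of $S|_F$ lie in $\Lambda$. For such a pair, $F$ can be enlarged to contain any given vector of $\mathcal D$ by adding eigenvectors of $S_0$. Moreover,
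\[
E_\lambda=\ker(S_0-\lambda)\cap\ker(S-S_0)
\]
is an infinite dimensional space of eigenvectors of $S$. We describe two moves. Each replaces $(S,F)$ by $(S+K,F+Z)$, where $Z$ is spanned by vectors from the spaces $E_\lambda$. In both, $K$ vanishes on $F$, has range in $F+Z$, and is nilpotent on $(F+Z)/F$ in a triangular form shared with $S$. So the new pair is admissible.

\textit{First move.} Let $x\in F$ and $\delta>0$. We find $K$ of arbitrarily small norm such that $x$ is within $\delta$ of a sum of eigenvectors of $S+K$ lying in $F+Z$. Let $\mu_1,\dots,\mu_k$ be the eigenvalues of $S|_F$, with multiplicity. Fix $\theta>0$, and choose distinct $\lambda_i\in\Lambda$ near $\mu_i$. Applying Lemma \ref{Projection} repeatedly with $d=1$, we find unit vectors $e_i\in E_{\lambda_i}$ and biorthogonal functionals $\varphi_i$ that vanish on $F$ and have norm at most $3$. Put
\[
x_1=x,\qquad x_{i+1}=\theta^{-1}(S-\lambda_i)x_i,\qquad
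K=\theta\sum_{i<k}\varphi_i\otimes e_{i+1}-\frac\theta\delta\,\varphi_k\otimes x_{k+1}.
\]
By the Cayley--Hamilton theorem, $x_{k+1}\to0$ as $(\lambda_i)\to(\mu_i)$. So we can arrange that $\|K\|\le3k\theta$.

The vectors $w_i=\delta e_i+x_i$ satisfy $(S+K-\lambda_i)w_i=\theta w_{i+1}$ for $i<k$, and $(S+K-\lambda_k)w_k=0$. Since the $\lambda_i$ are distinct, $w_1=x+\delta e_1$ is a sum of eigenvectors of $S+K$.

\textit{Second move.} Let $c>0$, $d=2^n$ and $J=d-1$. Suppose that non-zero vectors $y_0,\dots,y_J\in F$ satisfy $Sy_0=\lambda y_0$ and $Sy_j=\lambda(y_j+y_{j-1})$ for $1\le j\le J$. By Dvoretzky's theorem, there are $e_1,\dots,e_d\in E_\lambda\cap X_F$ with
\[
\|a\|_2\le\Bigl\|\sum_ia_ie_i\Bigr\|\le2\|a\|_2\qquad(a\in\C^d).
\]
Let $P$ be the projection of Lemma \ref{Projection} onto their span $Z$. Put $e_0=y_J/\|y_J\|$, and define $W:Z\to X$ by $We_i=e_{i-1}$, so that $\|W\|\le3$. With $\theta=c/d$, let
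\[
K=\lambda\theta WP,\qquad y_{J+i}=\|y_J\|\theta^{-i}e_i\quad(1\le i\le d).
\]
The longer chain satisfies the same relations for $S+K$. Also $\|K\|\le9c\,2^{-n/2}$, and $\|y_{J+i}\|\le\|y_J\|\prod_{j=J+1}^{J+i}(2j/c)$. Performing this move for $n=0,1,2,\dots$ thus costs at most $31c$ in norm, and it produces a chain with $\|y_j\|\le\|y_0\|(2/c)^jj!$.

Now fix a sequence $(x_n)$ in $\mathcal D$ that is dense in $X$, and start from $(S_0,\{0\})$. At stage $n$, add $x_n$ to $F$ and apply the first move to it with $\delta=2^{-n}$. Assign a constant $c$ to each of the finitely many eigenvectors obtained. Then apply the second move once to the chain of each eigenvector obtained so far. The norms of the first moves and the constants $c$ can be chosen with arbitrarily small sum. No move changes the operator on the current space $F$. Hence all these eigenvectors are tunable for the limit operator, and they span a dense subspace.
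\end{proof}

It remains to obtain rich operators from $U$. Renorm $X$ so that $U$ is an isometry, and suppose for now that $\sigma=\sigma(U)$ has no isolated points. For $h\in C^\infty(\T)$, put $h(U)=\sum_n\hat h(n)U^n$, so that
\[
\|h(U)\|\le\|h\|_A:=\sum_n|\hat h(n)|.
\]
This functional calculus is multiplicative, $\sigma(h(U))=h(\sigma)$, and $h(U)=0$ if $h$ vanishes near $\sigma$. If $h$ is supported in an arc of length $\ell$, splitting its Fourier series at $|n|=1/\ell$ gives
\begin{equation}\label{Wiener}
\|h\|_A\le C_0\bigl(\|h\|_\infty+\ell\|h'\|_\infty\bigr)
\end{equation}
with an absolute constant $C_0$. For an open arc $I$, let $X(I)$ be the linear span of the ranges of all $h(U)$ with $\supp h\subseteq I$. If $I$ meets $\sigma$, then $X(I)$ is infinite dimensional, since $I$ contains infinitely many disjoint arcs meeting $\sigma$. If $g$ is constant on $I$, then $g(U)$ is multiplication by that constant on $X(I)$.

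A \textit{plateau pair} $(g,\mathcal I)$ consists of a smooth map $g:\T\to\T$ and a finite family $\mathcal I$ of open arcs meeting $\sigma$, subject to two conditions. On each $I\in\mathcal I$, the map $g$ is constant and its value $g(I)$ is a root of unity. This value is also attained at some point of $\sigma$ outside $E=\bigcup_{I\in\mathcal I}\overline I$, which we call a \textit{witness}.

\begin{lemma}\label{Plateau}
Let $(g,\mathcal I)$ be a plateau pair, $x\in X$ and $\eps>0$. There are a plateau pair $(\tilde g,\tilde{\mathcal I})$ with $\tilde{\mathcal I}\supseteq\mathcal I$ and an invertible $L\in\B(X)$ such that:
\begin{enumerate}
\item[(a)] for $I\in\mathcal I$, we have $\tilde g(I)=g(I)$, and $L$ is the identity on $X(I)$;
\item[(b)] $\|L\tilde g(U)L^{-1}-g(U)\|<\eps$;
\item[(c)] $\dist\bigl(x,\sum_{I\in\tilde{\mathcal I}}LX(I)\bigr)\le\eps$;
\item[(d)] for each $I\in\mathcal I$, there is $I'\in\tilde{\mathcal I}$ with $0<|\tilde g(I')-g(I)|<\eps$.
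\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a large integer. Below, $C$ denotes constants that may depend on $g$, $x$ and $\eps$, but not on $p$. Take a smooth partition of unity $\chi_1,\dots,\chi_p$ on $\T$, with supports in arcs of length $C/p$ and $\|\chi_j'\|_\infty\le Cp$. Discard the indices $j$ for which $\supp\chi_j$ misses $\sigma$. The vectors $x_j=\chi_j(U)x$ still have sum $x$.

\textit{Step 1: new plateaus.} By compactness, there is $M=M(p)$ with the following property. Among any $M$ norms on a space $\C^{p'}$, $p'\le p$, that satisfy
\begin{equation}\label{norms}
(10C_0)^{-1}\|a\|_\infty\le\|a\|\le\|a\|_1,
\end{equation}
there are six that are pairwise equivalent within a factor $2$.

For each $j$, there is a point of $\sigma\setminus E$ at which the value of $g$ is within $C/p$ of all its values on $\supp\chi_j$. Indeed, take a point of $\sigma\cap\supp\chi_j$, and replace it by a witness if it lies in $E$. Since $\sigma$ has no isolated points, we can choose such points $\zeta_{j,m}$ for $1\le m\le M$, all distinct and different from a fixed set of witnesses.

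Let $J_{j,m}$ be the open arc of length $\ell$ centered at $\zeta_{j,m}$. Take $\ell$ so small that the closed concentric arcs of length $2\ell$ are disjoint and miss $E$ and the witnesses. Choose distinct roots of unity $\lambda_{j,m}$ within $\ell$ of $g(\zeta_{j,m})$, different from all $g(I)$.

There are smooth real functions $\alpha_{j,m}$, supported in the doubled arcs, such that $ge^{i\alpha_{j,m}}=\lambda_{j,m}$ on $J_{j,m}$, $\|\alpha_{j,m}\|_\infty\le C\ell$ and $\|\alpha_{j,m}'\|_\infty\le C$. Put $\tilde g=g\exp(i\sum\alpha_{j,m})$ and $S=\tilde g(U)$. By \eqref{Wiener}, we may take $\ell\le1/p$ so small that $\|\tilde g-g\|_A\le p^{-6}$. On $\supp\chi_j$, we have $|g-\lambda_{j,m}|\le C/p$. So \eqref{Wiener} also gives
\begin{equation}\label{six}
\Bigl\|\prod_{m\in\mathcal M}(S-\lambda_{j,m})x_j\Bigr\|\le Cp^{-6}\qquad\text{whenever }|\mathcal M|=6 .
\end{equation}

\textit{Step 2: eigenvectors and eigenfunctionals.} Choose a smooth function $\tau(\zeta)=\sum_nc_n\zeta^n$, supported in the open arc of length $\ell$ centered at $1$ and equal to $1$ on its middle third. By \eqref{Wiener}, we can have $\sum|c_n|\le10C_0$. Put $\tau_{j,m}(\zeta)=\tau(\zeta/\zeta_{j,m})$, and fix $n_0$ with $\sum_{|n|>n_0}|c_n|\le1/p$.

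Choose open arcs $I_{j,m}\ni\zeta_{j,m}$ inside the middle third of $J_{j,m}$. Take them so short that $J_{j,m}\setminus\overline{I_{j,m}}$ meets $\sigma$ and, using \eqref{Wiener} again,
\[
\|U^nz-\zeta_{j,m}^nz\|\le\|z\|/p\qquad\text{for }z\in X(I_{j,m})\text{ and }|n|\le n_0 .
\]
Let $F$ be the span of all vectors $\tau_{j,m}(U)x_{j'}$. Choose unit vectors $z_{j,m}\in X(I_{j,m})\cap X_F$, and let $Z_m=\spn_j\{z_{j,m}\}$. The operator $\tau_{j,m}(U)$ fixes $z_{j,m}$ and annihilates the other chosen vectors. Hence the norms $\|\sum_ja_jz_{j,m}\|$ satisfy \eqref{norms}. Keep six values of $m$ whose norms are pairwise equivalent within a factor $2$, and relabel them $1,\dots,6$.

Let $P_m=\sum_j\varphi_{j,m}\otimes z_{j,m}$ be the projection onto $Z_m$ given by Lemma \ref{Projection}. Define $D_m$ on $Z_m$ by $D_mz_{j,m}=\zeta_{j,m}z_{j,m}$. Then $\|D_m^n\|\le Cp$ for all $n$. Comparison with $U^n$ gives $\|D_m^n\|\le C$ for $|n|\le n_0$. Setting $\psi_{j,m}=\varphi_{j,m}\circ\tau_{j,m}(U)$, we obtain
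\begin{equation}\label{average}
\Bigl\|\sum_j\psi_{j,m}\otimes z_{j,m}\Bigr\|=\Bigl\|\sum_nc_nD_m^{-n}P_mU^n\Bigr\|\le C\sqrt p .
\end{equation}
In particular, $\|\psi_{j,m}\|\le C\sqrt p$. The $\psi_{j,m}$ are biorthogonal to the $z_{j,m}$, and
\[
Sz_{j,m}=\lambda_{j,m}z_{j,m},\qquad S^*\psi_{j,m}=\lambda_{j,m}\psi_{j,m}.
\]
So $X=Z\oplus Y$, where $Z=Z_1+\dots+Z_6$ and $Y=\bigcap_{j,m}\ker\psi_{j,m}$ are both $S$-invariant. The space $Y$ contains every $x_j$, and it contains $X(I)$ for every $I\in\mathcal I$.

\textit{Step 3: the perturbation.} Let $\theta=p^{-2/3}$ and $\delta=\eps/p$. Define vectors in $Y$ by $x_{j,1}=x_j$ and $x_{j,m+1}=\theta^{-1}(S-\lambda_{j,m})x_{j,m}$. By \eqref{six}, $\|x_{j,7}\|\le Cp^{-2}$. Put
\[
K=\theta\sum_{m=1}^5\sum_j\psi_{j,m}\otimes z_{j,m+1}-\frac\theta\delta\sum_j\psi_{j,6}\otimes x_{j,7}.
\]
By \eqref{average} and the equivalence of the six norms,
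\[
\|K\|\le C\theta\sqrt p+C\,\theta p\cdot p\cdot\sqrt p\cdot p^{-2}\le Cp^{-1/6}.
\]
The vectors $w_{j,m}=\delta z_{j,m}+x_{j,m}$ satisfy $(S+K-\lambda_{j,m})w_{j,m}=\theta w_{j,m+1}$ for $m\le5$, and $(S+K-\lambda_{j,6})w_{j,6}=0$. Their span $W$ is thus an $(S+K)$-invariant complement of $Y$. On $W$, the operator $S+K$ has the same simple eigenvalues as $S|_Z$. On $Y$, it equals $S$. So there is an invertible $L$ with $L|_Y=I$, $LZ=W$ and $LSL^{-1}=S+K$.

Let $\tilde{\mathcal I}$ consist of $\mathcal I$ and the arcs $I_{j,m}$, $1\le m\le6$. The old witnesses remain valid, and each $J_{j,m}\setminus\overline{I_{j,m}}$ contains a new one. So $(\tilde g,\tilde{\mathcal I})$ is a plateau pair, and (a) holds. Property (c) holds because $\sum_jw_{j,1}=x+\delta\sum_jz_{j,1}$ lies in $LZ$. Property (b) holds for large $p$. So does (d), since each $I\cap\sigma$ meets some $\supp\chi_j$.
\end{proof}

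When the spectrum is totally disconnected, there is a much simpler construction. Call a Banach space $Y$ \textit{splittable} if it has non-zero closed subspaces $Y_s$, indexed by the finite binary words, with $Y_\emptyset=Y$ and $Y_s=Y_{s0}\oplus Y_{s1}$.

\begin{lemma}\label{Split}
If $X$ is splittable, then $X$ supports a rich operator.
\end{lemma}

\begin{proof}
If $Y$ is splittable, then so is $Y\oplus Y'$ for any Banach space $Y'$: add $Y'$ to the spaces $Y_{0\cdots0}$. A closed subspace of finite codimension in $Y$ is isomorphic to $Y_0'\oplus Y_1$ for some $Y_0'\subseteq Y_0$, so it is splittable too. Hence, for every finite dimensional $F\subseteq Y$, we can write $Y=Y'\oplus Y''$ with both summands splittable and $F\subseteq Y'$.

Let $(x_n)$ be dense in $X$. At stage $n$, we have a finite decomposition $X=\bigoplus_\lambda X_\lambda$ into splittable spaces indexed by roots of unity, finite dimensional subspaces $F_\lambda\subseteq X_\lambda$, and the operator $S_n$ equal to $\lambda$ on $X_\lambda$. We start with $S_1=I$.

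Enlarge each $F_\lambda$ so that it has dimension at least $n$ and contains the component of $x_n$ in $X_\lambda$. Split $X_\lambda=X'\oplus X''$ with $F_\lambda\subseteq X'$. Keep the index $\lambda$ for $X'$, and give $X''$ a new root of unity $\lambda'$, with $F_{\lambda'}=\{0\}$. Choose these so that $|\lambda'-\lambda|<2^{-n}$ and $\|S_{n+1}-S_n\|<2^{-n}$. The limit of $(S_n)$ equals $\lambda$ on every $F_\lambda$, so it is rich.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Isometry}]
By Propositions \ref{Criterion} and \ref{Rich}, it suffices to construct rich operators.

For (i), let $(x_n)$ be dense in $X$. Start with $g_0(\zeta)=\zeta$, $\mathcal I_0=\emptyset$ and $L_0=I$. Apply Lemma \ref{Plateau} to $(g_{n-1},\mathcal I_{n-1})$, the vector $L_{n-1}^{-1}x_n$ and some $\eps_n>0$. This gives $(g_n,\mathcal I_n)$ and $L$. Set
\[
L_n=L_{n-1}L,\qquad S_n=L_ng_n(U)L_n^{-1}.
\]
If each $\eps_n$ is small enough, then $S_n$ converges to an operator $S$ as close to $U$ as we please, and $x_n$ is within $2^{-n}$ of $\sum_{I\in\mathcal I_n}L_nX(I)$. For $I\in\mathcal I_n$, part (a) of the lemma shows that $S_k=g_n(I)$ on $L_nX(I)$ for all $k\ge n$. The same is therefore true of $S$. By part (d), the set of these eigenvalues has no isolated points. So $S$ is rich.

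For (ii), suppose first that $\sigma(U)$ contains a non-trivial arc. Then some power of $U$ has spectrum $\T$, and (i) applies to it. Otherwise, $\sigma(U)$ is totally disconnected and contains a non-empty perfect set. Every clopen subset of $\sigma(U)$ meeting this perfect set is a disjoint union of two such subsets. The corresponding Riesz spectral subspaces show that $X$ is splittable, and Lemma \ref{Split} applies.
\end{proof}

An unconditional Schauder decomposition yields a doubly power bounded diagonal operator with spectrum $\T$. So Theorem \ref{Isometry} contains the existence of chaotic and frequently hypercyclic operators proved in \cite{DFGP}. It also gives a necessary condition on the spaces for which the answer to Question \ref{Q2} is negative.

\begin{corollary}
If $X$ supports no chaotic operator, or no frequently hypercyclic operator, then every invertible isometry of $X$, in every equivalent norm, has countable spectrum.
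\end{corollary}

We now return to Question \ref{Q1}. The passage from hereditary frequent hypercyclicity to extension in the next proof is taken from \cite{BGMM}.

\begin{corollary}\label{Spaces}
Suppose that $X$ carries a doubly power bounded operator with uncountable spectrum, or that $X$ is splittable. If $f$ is d-frequently hypercyclic for $T_1,\dots,T_N\in\B(X)$, then $f$ is d-frequently hypercyclic for $T_1,\dots,T_N,T$ for some chaotic $T\in\B(X)$.
\end{corollary}

\begin{proof}
By Theorem \ref{Isometry}, or by Lemma \ref{Split} and Propositions \ref{Criterion} and \ref{Rich}, $X$ supports a chaotic, hereditarily frequently hypercyclic operator $S$. Let $(\mathbf U_p\times V_p)_p$ be a base of non-empty open sets of $X^N\times X$, and let
\[
A_p=\{n:(T_1^nf,\dots,T_N^nf)\in\mathbf U_p\}.
\]
There is $y$ such that $(f,\dots,f,y)$ is frequently hypercyclic for $T_1\oplus\dots\oplus T_N\oplus S$. Take $T=J^{-1}SJ$, where $J$ is invertible and $Jf=y$.
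\end{proof}

Proposition \ref{Criterion} also covers the extreme opposite to the one treated in Theorem \ref{Extending}.

\begin{corollary}\label{Extremes}
Let $T_1,\dots,T_N$ be d-frequently hypercyclic. The family can be extended if $\Sigma(T_1)\cap\T=\emptyset$. Consequently, if $X^*$ has finite cotype, it can be extended whenever $\Sigma(T_1)\cap\T$ is invariant under all rotations.
\end{corollary}

\begin{proof}
Suppose that $T_1-\lambda$ is surjective for all $\lambda\in\T$. By compactness, there is $C$ such that each $x$ has a preimage of norm at most $C\|x\|$ under each of these operators. In particular, every eigenvector whose eigenvalue is a root of unity is tunable.

Let $v'$ be a hypercyclic vector, and use \eqref{Fourier} with $T=T_1$. Each $y_\lambda$ is within $C\|u\|/n$ of $\ker(T_1-\lambda)$. So $v'$ is within $C\|u\|$ of a sum of tunable eigenvectors, and $\|u\|$ can be made arbitrarily small. By Proposition \ref{Criterion}, $T_1$ is hereditarily frequently hypercyclic, and we conclude as in Corollary \ref{Spaces}.

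A rotation invariant subset of $\T$ is either empty or equal to $\T$. So the last assertion follows from the first one and Theorem \ref{Extending}.
\end{proof}

\begin{remark}\label{Left}
A counterexample to Question \ref{Q1} would have to satisfy all of the following. The space $X$ is not splittable; in particular, it is not isomorphic to its square. Every doubly power bounded operator on $X$ has countable spectrum. For each $i$, the set $\Sigma(T_i)$ meets $\T$, but the closure of $\Sigma(T_i)\setminus\T$ does not contain $\T$. If $X^*$ has finite cotype, then no $\Sigma(T_i)$ contains $\T$. We do not know whether such a family exists.
\end{remark}

\end{document}
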